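\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ten}{\otimes}
\newcommand{\Irr}{\mathrm{Irr}(\mathcal{C})}
\newcommand{\onb}{\mathrm{onb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Amenability for actions of unitary tensor categories]{Amenability and quasicentral approximation for actions of unitary tensor categories}
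\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55, 18M20; Secondary 46L37, 46L67, 43A07}

\begin{abstract}
An action of a discrete group on a $C^*$-algebra has the quasicentral approximation property (QAP) exactly when there is an equivariant conditional expectation onto the bidual. We prove this for actions of arbitrary unitary tensor categories. We show that both conditions are also equivalent to the amplified QAP, which solves a problem of Gir\'on Pacheco, Kitamura and Neagu.
\end{abstract}

\maketitle

\section{Introduction}

Amenability of an action of a discrete group $G$ on a $C^*$-algebra $A$ can be expressed in two ways. Anantharaman-Delaroche \cite{AD1,AD2} asks for an equivariant conditional expectation from $\ell^\infty(G,A^{**})$ onto $A^{**}$. The quasicentral approximation property (QAP) asks for almost invariant, almost central vectors in $\ell^2(G,A)$. The two conditions are equivalent; see the work of Buss, Echterhoff and Willett \cite{BEW}, Bearden and Crann \cite{BC}, and Ozawa and Suzuki \cite{OS}, which also covers locally compact groups. The first is convenient for proving permanence properties, while the second is the form used in the classification of actions on Kirchberg algebras \cite{GS}.

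Gir\'on Pacheco, Kitamura and Neagu \cite{GKN} recently extended the QAP to actions of a unitary tensor category $\cC$. Here there are two candidates. The QAP uses vectors in the regular equivariant correspondence, and the \emph{amplified} QAP uses vectors in an infinite multiple of it. The two notions agree for group actions, and their equivalence for outer actions on Kirchberg algebras is announced in \cite{GKN}. Whether they agree in general is posed as a problem in the introduction of that paper, after Definition B. The authors also point out that a characterization by equivariant conditional expectations on the bidual is missing, one difficulty being that $\cC$ does not act on the center of $A^{**}$. We settle both questions: \emph{for every action of a unitary tensor category on a $C^*$-algebra, the QAP, the amplified QAP and the existence of an equivariant conditional expectation onto the bidual are equivalent} (Theorem \ref{main}). No countability, separability or unitality is assumed.

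Section 2 fixes notation and recalls the two approximation properties.

In section 3 we pass to the bidual. The role of the center of $A^{**}$ is played by the tensor category $\cZ$ of all bimodule maps between the biduals of the acting correspondences. The categorical traces of $\cC$ need not be tracial on $\cZ$, and we describe their modular structure.

Section 4 shows that an equivariant conditional expectation exists if and only if $\cZ$ has an invariant mean, if and only if it satisfies a Reiter condition. The argument adapts Day's convexity method \cite{D}, its center-valued form in \cite{AD2}, and Tomatsu's passage from $\ell^1$ to $\ell^2$ for discrete quantum groups \cite{T}. Related von Neumann algebraic results for quantum group actions are due to De Commer and De Ro \cite{DD}. We then prove that the amplified QAP implies these conditions.

In section 5 we return from $A^{**}$ to $A$. This requires convex combinations, and so produces finitely many vectors which must be made mutually orthogonal inside a single copy of the regular correspondence. For an infinite group one can translate them on the right. For a category, right convolution is not isometric, so we translate the densities instead and take square roots. The main point is that, up to a small error, all the resulting vectors have their isotypic components in one finite set. A compactness argument then supplies the missing translations. As applications, the QAP passes to arbitrary extensions, and for actions of any discrete quantum group it is equivalent to amenability of the bidual action in the sense of Moakhar \cite{M}.

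\section{Preliminaries}

Throughout, $\cC$ is a \emph{unitary tensor category}: a strict $C^*$-tensor category with simple unit $\one$, direct sums, subobjects and conjugates. We refer to \cite{LR} and \cite[Chapter 2]{NT} for the basic theory. We write $XY$ for $X\ten Y$, and $\cC(X,Y)$ for the finite-dimensional space of morphisms from $X$ to $Y$. A \emph{standard solution} of the conjugate equations for $X$ consists of $R_X\in\cC(\one,\bar XX)$ and $\bar R_X\in\cC(\one,X\bar X)$ with
\[(\bar R_X^*\ten1_X)(1_X\ten R_X)=1_X,\qquad(R_X^*\ten1_{\bar X})(1_{\bar X}\ten\bar R_X)=1_{\bar X},\qquad\norm{R_X}^2=\norm{\bar R_X}^2=d(X),\]
where $d$ is the intrinsic dimension.

Let $\Irr$ be a set of representatives of the irreducible objects. Sums over $\pi$ or $\rho$ run over $\Irr$. We denote by $\onb(\rho,X)$ a maximal family of isometries in $\cC(\rho,X)$ with orthogonal ranges, and by $n^\rho_X$ its cardinality. Frobenius reciprocity gives
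\begin{equation}\label{frob}\sum_\pi d(\pi)n^\rho_{\pi X}=d(\rho)d(X).\end{equation}

The formal direct sum $\bigoplus_\pi\pi\bar\pi$ has a canonical unitary half-braiding \cite{I,NY1}. For an object $X$, it is the unitary $U_X:\bigoplus_\pi X\pi\bar\pi\to\bigoplus_\rho\rho\bar\rho X$ whose $(\rho,\pi)$-entry is
\begin{equation}\label{half}
\Big(\frac{d(\pi)}{d(\rho)}\Big)^{1/2}\sum_{v\in\onb(\rho,X\pi)}v^*\ten\tilde v,\qquad
\tilde v=(1_{\bar\rho X}\ten\bar R_\pi^*)(1_{\bar\rho}\ten v\ten1_{\bar\pi})(R_\rho\ten1_{\bar\pi})\in\cC(\bar\pi,\bar\rho X).
\end{equation}
Each row and each column has finitely many non-zero entries, $U_X$ is natural in $X$, and $U_\one$ is the identity. For a finite set $T\subseteq\Irr$ we put $L_T=\bigoplus_{\pi\in T}\pi\bar\pi$.

An \emph{action} $\alpha$ of $\cC$ on a $C^*$-algebra $A$ is a unitary tensor functor from $\cC$ to the category of non-degenerate $A$--$A$ correspondences, whose morphisms are the adjointable bimodule maps. We write $E_X=\alpha(X)$, use the tensor structure of $\alpha$ to identify $E_X\ten_AE_Y$ with $E_{XY}$ and $E_\one$ with $A$, and omit $\alpha$ from the notation for morphisms. The \emph{regular correspondence} is $\ell^2_\alpha=\bigoplus_\pi E_{\pi\bar\pi}$. The half-braiding induces unitaries $E_X\ten_A\ell^2_\alpha\to\ell^2_\alpha\ten_AE_X$. We denote them, and their amplifications, by $U_X$.

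\begin{defn}[{\cite[Definition B]{GKN}}]\label{qap}
The action $\alpha$ has the \emph{amplified QAP} if there is a net $(\xi_i)$ of finitely supported vectors in the unit ball of $(\ell^2_\alpha)^{\oplus\infty}$ such that
\[\norm{U_X(\eta\ten\xi_i)-\xi_i\ten\eta}\to0\qquad\text{and}\qquad\norm{\langle\xi_i,\xi_i\rangle\eta-\eta}\to0\]
for every object $X$ and every $\eta\in E_X$. It has the \emph{QAP} if the $\xi_i$ can be chosen in $\ell^2_\alpha$.
\end{defn}

By naturality it is enough to consider irreducible $X$, as is done in \cite{GKN}. The definition there also lists the condition $T_{\xi_i}^*U_X(\eta\ten\xi_i)\to\eta$, where $T_\xi\eta=\xi\ten\eta$. This follows from the two above. Taking $X=\one$ shows that $\norm{a\xi_i-\xi_ia}\to0$ for $a\in A$.

We will use the Powers--St\o rmer inequality in the following form \cite[Lemma 2.10]{H}: if $\tau$ is a finite normal trace on a von Neumann algebra, then $\tau((a^{1/2}-b^{1/2})^2)\le\tau(|a-b|)$ for all positive $a$ and $b$.

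\section{The Categories $\cM$ and $\cZ$}

Fix an action $\alpha$ of $\cC$ on $A$. The conjugate equations force $A$ to act on each $E_X$ by compact operators \cite{KPW}. Hence $x\mapsto x\ten1_V$ maps $\cK(E_X,E_Y)$ into $\cK(E_{XV},E_{YV})$. Put
\[\cM(X,Y)=\cK(E_X,E_Y)^{**},\qquad M_X=\cM(X,X),\qquad M=M_\one=A^{**}.\]
Viewed as corners of the algebras $\cK(E_X\oplus E_Y)^{**}$, these spaces form a $W^*$-category $\cM$. It contains all adjointable operators, and in particular the images of the morphisms of $\cC$. The maps $x\mapsto x\ten1_V$ extend to normal $*$-functors on $\cM$.

We identify $E_X$ with $\cK(A,E_X)\subseteq\cM(\one,X)$. Then $\langle\eta,\eta'\rangle=\eta^*\eta'$ and $\eta\ten\zeta=(\eta\ten1)\zeta$, and we use the same notation for vectors in the biduals. The space $\cM(\one,X)$ is a self-dual Hilbert $M$-module whose algebra of operators is $M_X$, and it contains partial isometries $w_j$ with $\sum_jw_jw_j^*=1_X$ \cite{P}. An element $x\in M_{XV}$ is determined by its coefficients $(\eta^*\ten1_V)x(\eta'\ten1_V)$ with $\eta,\eta'\in E_X$.

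Next, let
\[\cZ(X,Y)=\{b\in\cM(X,Y):b(a\ten1_X)=(a\ten1_Y)b\text{ for all }a\in A\},\qquad Z_X=\cZ(X,X).\]
The defining relation then holds for all $a\in M$, and $Z=Z_\one$ is the center of $M$. For $b\in\cZ(V,V')$ put $1_X\ten b=\sum_j(w_j\ten1_{V'})b(w_j^*\ten1_V)$. This is the unique operator with $(1_X\ten b)(\eta\ten1_V)=(\eta\ten1_{V'})b$ for all $\eta\in\cM(\one,X)$. Consequently,
\begin{equation}\label{inter}(1_Y\ten b)(x\ten1_V)=(x\ten1_{V'})(1_X\ten b)\qquad(x\in\cM(X,Y),\ b\in\cZ(V,V')).\end{equation}
In this way $\cZ$ becomes a $W^*$-tensor category containing the image of $\cC$. For $z\in Z$, both $z\ten1_X$ and $1_X\ten z$ are central in $Z_X$. We write $\cZ^{\mathrm{rev}}$ for $\cZ$ with the order of the tensor product reversed.

Let $X$ be an object and let $F=(F_\pi)_{\pi\in\Irr}$ be a family with $F_\pi\in M_{X\pi}$. We always extend $F$ to all objects $V$ by
\[F_V=\sum_\pi\sum_{v\in\onb(\pi,V)}(1_X\ten v)F_\pi(1_X\ten v^*)\in M_{XV}.\]
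The map $F\mapsto F_V$ is a unital $*$-homomorphism. The extension is the only one which is \emph{natural}, meaning that $(1_X\ten t)F_V=F_{V'}(1_X\ten t)$ for $t\in\cC(V,V')$.

The right and left partial traces are the normal completely positive maps
\begin{align*}
r_V&:M_{XV}\to M_X,&r_V(x)&=(1_X\ten\bar R_V^*)(x\ten1_{\bar V})(1_X\ten\bar R_V),\\
l_V&:Z_{VX}\to Z_X,&l_V(x)&=(R_V^*\ten1_X)(1_{\bar V}\ten x)(R_V\ten1_X).
\end{align*}
The map $r_V$ is $M_X$-bimodular and sends $Z_{XV}$ into $Z_X$. By (\ref{inter}) and the usual properties of standard solutions \cite[\S2.2]{NT}, the partial traces do not depend on the standard solution, $r_{VW}=r_V\circ r_W$, and
\begin{equation}\label{cyc}r_V(x(1_X\ten t))=r_W((1_X\ten t)x)\qquad(t\in\cC(V,W),\ x\in\cM(XW,XV)).\end{equation}
Every $x\in M_X$ can be recovered from the vector $(x\ten1)\bar R_X$, since
\begin{equation}\label{recover}x=(1_X\ten R_X^*)\big(((x\ten1_{\bar X})\bar R_X)\ten1_X\big).\end{equation}
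Estimating $x^*x$ by means of (\ref{recover}) yields the Pimsner--Popa inequality
\begin{equation}\label{pp}x\le d(X)\,r_X(x)\ten1_X\qquad(x\in M_X^+).\end{equation}
In particular $r_X$ is faithful on $M_X$. Symmetrically, $l_X$ is faithful on $Z_X$.

An element $b\in Z_X$ has two transposes $b^\vee,{}^\vee b\in Z_{\bar X}$, determined by
\[(1\ten b^\vee)\bar R_X=(b\ten1)\bar R_X\qquad\text{and}\qquad\bar R_X^*(1\ten{}^\vee b)=\bar R_X^*(b\ten1).\]
By the conjugate equations, these relations are equivalent to
\begin{equation}\label{transp}R_X^*(b^\vee\ten1)=R_X^*(1\ten b)\qquad\text{and}\qquad({}^\vee b\ten1)R_X=(1\ten b)R_X,\end{equation}
respectively. Both transposes are anti-multiplicative linear bijections, and $(b^*)^\vee=({}^\vee b)^*$. We put
\[Z_X^0=\{b\in Z_X:b^\vee={}^\vee b\}.\]
Reversing the tensor product exchanges $r$ with $l$ and exchanges the two transposes, so it leaves $Z_X^0$ unchanged.

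\begin{lem}\label{modular}
There are positive invertible elements $Q_X\in Z_X$ for which the maps $\theta(b)=Q_XbQ_X^{-1}$ and $\sigma_t(b)=Q_X^{it}bQ_X^{-it}$ on $Z_X$ have the following properties.
\begin{enumerate}
\item $r_X((1_V\ten b)x)=r_X(x(1_V\ten\theta(b)))$ for $b\in Z_X$ and $x\in Z_{VX}$.
\item $r_X\circ\sigma_t=r_X$ on $Z_X$, and $\sigma_t(1_V\ten b)=1_V\ten\sigma_t(b)$. If $g=(g_\pi)$ is a family with $g_\pi\in Z_\pi$, then $\sigma_t(g_X)=\sigma_t(g)_X$.
\item $Z_X^0$ is the fixed point algebra of $\sigma$. It consists of the $b\in Z_X$ with $r_X(bx)=r_X(xb)$ for all $x\in Z_X$, and $r_V(Z^0_{XV})\subseteq Z^0_X$.
\item Transposition is a $*$-anti-isomorphism of $Z^0_X$ onto $Z^0_{\bar X}$, and $l_X(b)=r_{\bar X}(b^\vee)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=d(X)$. Suppose that $e_1,\dots,e_n\in Z_X$ are orthogonal equivalent projections with central support $c\ne0$. The right side of (\ref{pp}) is central in $Z_X$, so $c\le d\,r_X(e_j)\ten1$ for each $j$. Summing gives $n\le d^2$. Thus $Z_X$ is a direct sum of algebras of type I$_n$ with $n\le d^2$, and its center-valued trace $x\mapsto x^\natural$ satisfies $x\le d^2x^\natural$ for $x\ge0$.

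Put $\tau(x)=r_X(x^\natural)$. This is a faithful normal $Z$-linear trace with values in $Z$. The last inequality and (\ref{pp}) give $d^{-2}\tau\le r_X\le d^2\tau$ on $Z_X^+$. Compose both maps with a normal faithful semifinite trace on $Z$ and apply the Radon--Nikodym theorem. By $Z$-linearity we obtain $Q_X\in Z_X$ with $d^{-2}\le Q_X\le d^2$ and $r_X(x)=\tau(Q_Xx)$. It follows that $r_X\circ\sigma_t=r_X$, and that $\theta(b)$ is the unique element of $Z_X$ with $r_X(bx)=r_X(x\theta(b))$ for all $x\in Z_X$.

Given $b\in Z_X$, choose $b'\in Z_X$ with $b'^\vee={}^\vee b$. For $x\in Z_{VX}$, both $r_X((1\ten b)x)$ and $r_X(x(1\ten b'))$ are equal to $(1\ten\bar R_X^*)(x\ten{}^\vee b)(1\ten\bar R_X)$. The case $V=\one$ shows that $b'=\theta(b)$. This proves (1), and shows that $b\in Z_X^0$ if and only if $\theta(b)=b$. The two descriptions of $Z_X^0$ in (3) follow. The last assertion of (3) follows from the second description, as $r_X(x\,r_V(b))=r_{XV}((x\ten1)b)$ and $r_X(r_V(b)x)=r_{XV}(b(x\ten1))$.

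For (2), let $j$ be either $b\mapsto1_V\ten b$ on $B=Z_X$, or $g\mapsto g_X$ on $B=\bigoplus_{\pi\subseteq X}Z_\pi$. Then $j$ intertwines the maps $\theta$, by (1) in the first case and by (\ref{cyc}) in the second. Let $Q\in B$ and $Q'$ implement $\theta$ on the domain and the codomain. Then $c=j(Q)^{-1}Q'$ commutes with $j(B)$, and in particular with $j(Q)$. Hence $c$ is positive and $Q'^{it}=j(Q^{it})c^{it}$, so $j$ intertwines the maps $\sigma_t$.

Finally, use the standard solution $(R_{\bar X},\bar R_{\bar X})=(\bar R_X,R_X)$. If $b\in Z_X^0$, then (\ref{transp}) shows that both transposes of $b^\vee$ are equal to $b$, and that $R_X^*(1\ten b)R_X=R_X^*(b^\vee\ten1)R_X$. Also $(b^*)^\vee=(b^\vee)^*$. This gives (4).
\end{proof}

For a finitely supported family $a=(a_\pi)$ with $a_\pi\in M_\pi$, put
\[m(a)=\sum_\pi d(\pi)r_\pi(a_\pi)\qquad\text{and}\qquad\xi(a)=\bigoplus_\pi d(\pi)^{1/2}(a_\pi\ten1_{\bar\pi})\bar R_\pi.\]
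If $a$ is supported in $T$, then $\xi(a)\in\cM(\one,L_T)$ and $\xi(a)^*\xi(a)=m(a^*a)$. Let $\cP$ be the set of finitely supported families $y$ with $y_\pi\in(Z_\pi^0)^+$ and $m(y)\le1$. For $y\in\cP$, Lemma \ref{modular} shows that $y_{X\pi}$ and $1_X\ten y_\pi$ lie in $Z^0_{X\pi}$. We measure their difference by the finite sum
\[\Delta_X(y)=\sum_\pi d(\pi)\,r_{X\pi}\big(|y_{X\pi}-1_X\ten y_\pi|\big)\in Z^+.\]
For $\xi\in\cM(\one,L_T)$ and $\eta\in E_X$ we write $\delta_\eta(\xi)=U_X(\eta\ten\xi)-\xi\ten\eta$.

\begin{lem}\label{defect}
Let $\eta\in E_X$. For a finitely supported family $a$, the $\pi$-component of $U_X^*\delta_\eta(\xi(a))$ is
\begin{equation}\label{comp}d(\pi)^{1/2}\Big(\big((\eta\ten1_\pi)a_\pi-a_{X\pi}(\eta\ten1_\pi)\big)\ten1_{\bar\pi}\Big)\bar R_\pi.\end{equation}
If $y\in\cP$ and $\xi=\xi(y^{1/2})$, then $\xi^*\xi=m(y)$ and $\delta_\eta(\xi)^*\delta_\eta(\xi)\le d(X)\,\eta^*(\Delta_X(y)\ten1_X)\eta$.
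\end{lem}

\begin{proof}
For $v\in\cC(\rho,X\pi)$, the conjugate equations give $(1_\rho\ten\tilde v^*)(\bar R_\rho\ten1_X)=(v^*\ten1_{\bar\pi})(1_X\ten\bar R_\pi)$. By (\ref{half}), the $\pi$-component of $U_X^*(\xi(a)\ten\eta)$ is therefore
\[d(\pi)^{1/2}\sum_\rho\sum_{v\in\onb(\rho,X\pi)}(va_\rho v^*\ten1_{\bar\pi})(1_X\ten\bar R_\pi)\eta=d(\pi)^{1/2}\big(a_{X\pi}(\eta\ten1_\pi)\ten1_{\bar\pi}\big)\bar R_\pi.\]
This proves (\ref{comp}). Now let $a=y^{1/2}$. The difference appearing in (\ref{comp}) is $B_\pi(\eta\ten1_\pi)$, where $B_\pi=(1_X\ten y_\pi)^{1/2}-y_{X\pi}^{1/2}$. Hence $\delta_\eta(\xi)^*\delta_\eta(\xi)=\eta^*B\eta$ with $B=\sum_\pi d(\pi)r_\pi(B_\pi^2)$. For every normal state $\vphi$ on $Z$, the functional $\vphi\circ r_{X\pi}$ is a trace on $Z^0_{X\pi}$. The Powers--St\o rmer inequality thus gives $r_X(B)\le\Delta_X(y)$, and (\ref{pp}) completes the proof.
\end{proof}

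\section{Equivariant Conditional Expectations}

For an object $X$, consider the von Neumann algebras of bounded families
\[D_X=\prod_\pi M_{X\pi}\qquad\text{and}\qquad N_X=\prod_\pi Z_{X\pi},\]
and put $D=D_\one$ and $N=N_\one$. For $b\in\cM(Y,X)$ we abbreviate the family $(b\ten1_\pi)_\pi$ to $b\ten1$. In particular, $M$ is a subalgebra of $D$, with relative commutant $N$.

Let $\Phi:D\to M$ be a conditional expectation, not necessarily normal. Self-duality of $\cM(\one,X)$ gives unital completely positive maps $\Phi_X:D_X\to M_X$, determined by
\begin{equation}\label{ampl}\eta^*\Phi_X(F)\eta'=\Phi\big((\eta^*\ten1)F(\eta'\ten1)\big)\qquad(\eta,\eta'\in\cM(\one,X)).\end{equation}

\begin{defn}
A conditional expectation $\Phi:D\to M$ is \emph{equivariant} if $\Phi_X((f_{X\pi})_\pi)=\Phi(f)\ten1_X$ for all $f\in D$ and all objects $X$. We call $\alpha$ \emph{amenable} if such an expectation exists.
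\end{defn}

For a group action, $D=\ell^\infty(G,A^{**})$ and this is the definition of \cite{AD1,AD2}. The next notion replaces an equivariant expectation of $\ell^\infty(G,Z)$ onto $Z$.

\begin{defn}
An \emph{invariant mean} on $\cZ$ is a collection of unital completely positive maps $\Phi_X:N_X\to Z_X$ such that, for all objects $X,Y$ and all $F\in N_X$,
\begin{enumerate}
\item[(M1)] $\Phi_Y((b^*\ten1)F(c\ten1))=b^*\Phi_X(F)c$ for $b,c\in\cZ(Y,X)$;
\item[(M2)] $\Phi_{YX}((1_Y\ten F_\pi)_\pi)=1_Y\ten\Phi_X(F)$;
\item[(M3)] $\Phi_{XY}((F_{Y\pi})_\pi)=\Phi_X(F)\ten1_Y$.
\end{enumerate}
\end{defn}

\begin{thm}\label{reiter}
Let $\alpha$ be an action of $\cC$ on a $C^*$-algebra $A$. Then the following are equivalent:
\begin{enumerate}
\item $\alpha$ is amenable;
\item $\cZ$ has an invariant mean;
\item there is a net $(y_i)$ in $\cP$ such that $m(y_i)\to1$ and $\Delta_X(y_i)\to0$ ultraweakly for every $X$.
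\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ Let $\Phi$ be an equivariant conditional expectation. By (\ref{ampl}), the identity (M1) holds for all $F\in D_X$ and $b,c\in\cM(Y,X)$. In particular $\Phi_X$ is $M_X$-bimodular, so it maps $N_X$ into $Z_X$.

Let $F\in N_X$. For $\eta,\eta'\in E_Y$, the coefficient of either side of (M2) with respect to $\eta\ten1_X$ and $\eta'\ten1_X$ is $(\eta^*\eta'\ten1_X)\Phi_X(F)$. This proves (M2). For $\eta,\eta'\in E_X$, put $f=(\eta^*\ten1)F(\eta'\ten1)\in D$. Then
\[(\eta^*\ten1_Y)\Phi_{XY}((F_{Y\pi})_\pi)(\eta'\ten1_Y)=\Phi_Y((f_{Y\pi})_\pi)=\Phi(f)\ten1_Y=\eta^*\Phi_X(F)\eta'\ten1_Y,\]
which proves (M3).

$(2)\Rightarrow(3)$ Let $(\Phi_X)$ be an invariant mean, and write $\Phi=\Phi_\one$. Let $\cG$ be the convex set of finitely supported families $g$ with $g_\pi\in Z_\pi$, $g_\pi Q_\pi\ge0$ and $m(g)\le1$. The condition $g_\pi Q_\pi\ge0$ means that $g_\pi=x_\pi\theta(x_\pi^*)$ for some $x_\pi\in Z_\pi$. By Lemma \ref{modular}(1),
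\[\Psi^g_X(F):=\sum_\pi d(\pi)r_\pi\big(F_\pi(1_X\ten g_\pi)\big)=\sum_\pi d(\pi)r_\pi\big((1_X\ten x_\pi^*)F_\pi(1_X\ten x_\pi)\big)\]
is a completely positive contraction from $N_X$ to $Z_X$. Write $\Psi^g=\Psi^g_\one$, so that $\Psi^g(1)=m(g)$.

We first show that $\Phi$ lies in the point-ultraweak closure of $\{\Psi^g:g\in\cG\}$. All these maps are hermitian and $Z$-linear. Moreover, any finitely many hermitian normal functionals on $Z$ can be written as $\vphi(z_j\,\cdot)$ with $z_j=z_j^*\in Z$ and a single normal state $\vphi$. By the Hahn--Banach theorem, it therefore suffices to prove that
\begin{equation}\label{hb}\vphi(\Phi(f))\le\sup_{g\in\cG}\vphi(\Psi^g(f))\end{equation}
for every $f=f^*\in N$ and every normal state $\vphi$ on $Z$.

Put $s=\Phi(f)$, and let $\eps>0$. If $p\in Z$ is a non-zero projection, then $\Phi((f-s+\eps)p)=\eps p$, so $(f-s+\eps)p$ has a non-zero positive part. Hence there are $\pi$ and a non-zero projection $e\in Z_\pi$ with $e\le p\ten1_\pi$ and $ef_\pi e\ge((s-\eps)\ten1_\pi)e$. The element $z=d(\pi)r_\pi(e)$ is non-zero, so it has a non-zero spectral projection $q\le p$ on which it is invertible. Put $x=e(z^{-1/2}q\ten1_\pi)$, and let $g$ be supported at $\pi$ with $g_\pi=x\theta(x^*)$. Then
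\[m(g)=q\qquad\text{and}\qquad\Psi^g(f)\ge(s-\eps)q.\]
As $p$ was arbitrary, a maximal orthogonal family of projections $q$ admitting such a $g$ has sum $1$. Finite sums of the corresponding $g$ lie in $\cG$, and (\ref{hb}) follows.

Choose a net $(g_i)$ in $\cG$ with $\Psi^{g_i}\to\Phi$ point-ultraweakly. For $b\in Z_X$ and $F\in N_X$, (M1) and (M2) give
\[l_X(b\,\Phi_X(F))=\Phi\big((l_X((b\ten1_\pi)F_\pi))_\pi\big).\]
The same identity holds for $\Psi^g$, because left and right partial traces commute. Since $l_X$ is faithful, $\Phi_X(F)$ is the only cluster point of the bounded net $(\Psi_X^{g_i}(F))$. Thus $\Psi^{g_i}_X\to\Phi_X$ point-ultraweakly for every $X$.

For $F\in N_X$, define $F^\sharp\in N$ by $F^\sharp_\rho=(\bar R_X^*\ten1_\rho)F_{\bar X\rho}(\bar R_X\ten1_\rho)$. By (M1) and (M3),
\begin{equation}\label{sharp}\Phi(F^\sharp)=\bar R_X^*(\Phi_X(F)\ten1_{\bar X})\bar R_X=r_X(\Phi_X(F)).\end{equation}
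As $w$ runs through $\onb(\pi,\bar X\rho)$, the morphisms $(d(\rho)/d(\pi))^{1/2}(1_X\ten w^*)(\bar R_X\ten1_\rho)$ form a family $\onb(\rho,X\pi)$. Hence $d(\rho)F^\sharp_\rho=\sum_\pi d(\pi)\sum_{v\in\onb(\rho,X\pi)}v^*F_\pi v$, and (\ref{cyc}) gives
\[\Psi^g(F^\sharp)-r_X(\Psi^g_X(F))=\sum_\pi d(\pi)r_{X\pi}\big(F_\pi(g_{X\pi}-1_X\ten g_\pi)\big).\]
Fix a normal state $\vphi$ on $Z$, and let $\omega^g_X(F)$ be its value on this finite sum. Then $\omega_X^g$ is a normal functional on $N_X$ which depends affinely on $g$. By (\ref{sharp}), $\omega^{g_i}_X\to0$ weakly in the predual of $N_X$. Also $m(g_i)\to1$ ultraweakly. Given $\eps>0$ and finitely many objects $X$, Mazur's theorem now provides $g\in\cG$ with
\begin{equation}\label{day}\vphi(1-m(g))\le\eps\qquad\text{and}\qquad\norm{\omega^g_X}\le\eps\quad\text{for these }X.\end{equation}

Consider the elements of $\cG$ which satisfy (\ref{day}) and vanish outside the support of this $g$. They form a non-empty convex ultraweakly closed set. It is bounded, since $\norm{x_\pi}\le1$ by (\ref{pp}). It is also invariant under $\sigma$, since Lemma \ref{modular}(2) gives $m(\sigma_t(g))=m(g)$ and $\omega_X^{\sigma_t(g)}=\omega_X^g\circ\sigma_{-t}$. By the Markov--Kakutani theorem it contains a $\sigma$-fixed point $y$. Each $y_\pi$ commutes with $Q_\pi$ and is therefore positive, so $y\in\cP$. Evaluating $\omega^y_X$ at the family of signs of $y_{X\pi}-1_X\ten y_\pi$ gives $\vphi(\Delta_X(y))\le\eps$. Since $1-m(y)$ and $\Delta_X(y)$ are positive, finitely many normal states can be treated at once by taking their average. This proves (3).

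$(3)\Rightarrow(1)$ Put $\xi_i=\xi(y_i^{1/2})$. For $f\in D$ let $\tilde f=\bigoplus_\pi f_\pi\ten1_{\bar\pi}$, and define
\[\Psi_i(f)=\xi_i^*\tilde f\xi_i=m\big(y_i^{1/2}fy_i^{1/2}\big).\]
These are $M$-bimodular completely positive contractions with $\Psi_i(1)\to1$. After passing to a subnet, they converge point-ultraweakly to a conditional expectation $\Phi:D\to M$. By (\ref{half}) and naturality, $U_X(\bigoplus_\pi f_{X\pi}\ten1_{\bar\pi})=(\tilde f\ten1_X)U_X$. Thus, for $\eta,\eta'\in E_X$,
\begin{align*}
\Psi_i\big(((\eta^*\ten1_\pi)f_{X\pi}(\eta'\ten1_\pi))_\pi\big)&=\big(U_X(\eta\ten\xi_i)\big)^*(\tilde f\ten1_X)\,U_X(\eta'\ten\xi_i),\\
\eta^*(\Psi_i(f)\ten1_X)\eta'&=(\xi_i\ten\eta)^*(\tilde f\ten1_X)(\xi_i\ten\eta').
\end{align*}
By Lemma \ref{defect} and the Cauchy--Schwarz inequality, the difference of the right sides tends to zero ultraweakly. Hence $\Phi$ is equivariant.
\end{proof}

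The vectors of Definition \ref{qap} almost commute with $A$, but there is no reason for them to almost commute with $M$. So the formula $f\mapsto\xi_i^*\tilde f\xi_i$ does not directly give an expectation onto $M$. We avoid this by letting $\cZ$ act on the second leg of $\pi\bar\pi$.

\begin{prop}\label{aqap}
If $\alpha$ has the amplified QAP, then $\alpha$ is amenable.
\end{prop}

\begin{proof}
Let $(\xi_i)$ be as in Definition \ref{qap}. We construct an invariant mean on $\cZ^{\mathrm{rev}}$. Let $G\in\prod_\pi Z_{\pi X}$, with natural extension $G_V\in Z_{VX}$. Let $\tilde G$ act as $1_\pi\ten G_{\bar\pi}$ on every copy of $\pi\bar\pi X$. Passing to a universal subnet, define
\[\Phi_X(G)=\lim_i\,(\xi_i\ten1_X)^*\,\tilde G\,(\xi_i\ten1_X)\in M_X\]
as an ultraweak limit. This map is completely positive, and it is unital because $\xi_i^*\xi_i\to1$ strictly. Since $\tilde G$ commutes with the left action of $A$ and $\norm{a\xi_i-\xi_ia}\to0$, its values lie in $Z_X$.

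For $\cZ^{\mathrm{rev}}$, the conditions (M1)--(M3) read
\[\Phi_Y((1\ten b^*)G(1\ten c))=b^*\Phi_X(G)c,\qquad\Phi_{XY}((G_\pi\ten1_Y)_\pi)=\Phi_X(G)\ten1_Y,\]
and $\Phi_{YX}(H)=1_Y\ten\Phi_X(G)$, where $H=(G_{\pi Y})_\pi$. The first two hold before taking the limit, the first by (\ref{inter}). For the third, (\ref{half}) and naturality give $\tilde H(U_Y\ten1_X)=(U_Y\ten1_X)(1_Y\ten\tilde G)$. Hence, for $\eta,\eta'\in E_Y$,
\begin{align*}
(\eta^*\ten1_X)\Phi_{YX}(H)(\eta'\ten1_X)&=\lim_i\,(\xi_i\ten\eta\ten1_X)^*\tilde H(\xi_i\ten\eta'\ten1_X)\\
&=\lim_i\,(\eta\ten\xi_i\ten1_X)^*(1_Y\ten\tilde G)(\eta'\ten\xi_i\ten1_X)\\
&=\lim_i\,(\xi_i\ten1_X)^*(\eta^*\eta'\ten1)\tilde G(\xi_i\ten1_X)\\
&=(\eta^*\eta'\ten1_X)\Phi_X(G).
\end{align*}
This is the corresponding coefficient of $1_Y\ten\Phi_X(G)$, as required.

The proofs of Lemma \ref{modular} and of $(2)\Rightarrow(3)$ in Theorem \ref{reiter} use only the $W^*$-tensor category $\c Z$ and the functor from $\cC$ to it. They therefore apply to $\cZ^{\mathrm{rev}}$. We obtain a net of finitely supported families $y$ with $y_\pi\in(Z_\pi^0)^+$, along which
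\[1\ge\sum_\pi d(\pi)l_\pi(y_\pi)\to1\qquad\text{and}\qquad\sum_\pi d(\pi)l_{\pi X}\big(|y_{\pi X}-y_\pi\ten1_X|\big)\to0\]
ultraweakly, for every $X$.

Let $\check y$ be the natural family with $\check y_{\bar\pi}=y_\pi^\vee$. Take $\bar X\bar\pi$, with the composite standard solution, as the conjugate of $\pi X$. Transposition carries $y_\pi\ten1_X$ to $1_{\bar X}\ten\check y_{\bar\pi}$. It carries $y_{\pi X}$ to $\check y_{\bar X\bar\pi}$, because transposition of morphisms of $\cC$ commutes with adjoints. By Lemma \ref{modular}(4), $\check y\in\cP$, and the two sums above are $m(\check y)$ and $\Delta_{\bar X}(\check y)$. So condition (3) of Theorem \ref{reiter} holds.
\end{proof}

\section{Removing the Amplification}

We now construct vectors in a single copy of $\ell^2_\alpha$ from the densities of Theorem \ref{reiter}. For a family $y=(y_\pi)$ with $y_\pi\in Z_\pi$ and for $Y\in\Irr$, define the \emph{right translate} $y^Y$ by
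\[y^Y_\pi=d(Y)^{-1}r_Y(y_{\pi Y}).\]
This is a version of the Markov operator used for categorical Poisson boundaries in \cite{NY2}. By naturality, the formula remains valid when $\pi$ is replaced by any object.

\begin{lem}\label{translate}
Let $y\in\cP$ and $Y\in\Irr$. Then $y^Y\in\cP$, $m(y^Y)=m(y)$, and $\Delta_X(y^Y)\le\Delta_X(y)$ for every $X$.
\end{lem}

\begin{proof}
For a finitely supported $F\in N_X$, (\ref{cyc}) and (\ref{frob}) give
\begin{equation}\label{mass}d(Y)^{-1}\sum_\pi d(\pi)r_{X\pi Y}(F_{\pi Y})=d(Y)^{-1}\sum_{\pi,\rho}d(\pi)n^\rho_{\pi Y}\,r_{X\rho}(F_\rho)=\sum_\rho d(\rho)r_{X\rho}(F_\rho).\end{equation}
With $X=\one$, this says that right translation preserves $m$. The family $y^Y$ is finitely supported and positive, so $y^Y\in\cP$ by Lemma \ref{modular}(3).

Now put $F_\pi=y_{X\pi}-1_X\ten y_\pi$. Then $y^Y_{X\pi}-1_X\ten y^Y_\pi=d(Y)^{-1}r_Y(F_{\pi Y})$. In $Z^0_{X\pi}$ we have $\pm r_Y(F_{\pi Y})\le r_Y(|F|_{\pi Y})$. As $r_{X\pi}$ is tracial on this algebra, it follows that $r_{X\pi}(|r_Y(F_{\pi Y})|)\le r_{X\pi Y}(|F|_{\pi Y})$. Apply (\ref{mass}) to $|F|$.
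\end{proof}

As $Y$ varies, the objects $\pi\bar\pi$ with $\pi$ in the support of $y^Y$ may contain more and more irreducibles. The next lemma shows that the square root of $y^Y$ nevertheless stays close to a copy of one fixed object.

\begin{lem}\label{types}
Suppose that $\Irr$ is infinite, and let $y\in\cP$ and $\gamma>0$. There exist an object $W$ and, for $k\ge1$, objects $Y_k\in\Irr$, finite sets $T_k\subseteq\Irr$ and isometries $t_k\in\cC(W,L_{T_k})$ such that:
\begin{enumerate}
\item each $\pi\in\Irr$ belongs to only finitely many $T_k$;
\item $y^{Y_k}$ is supported in $T_k$, and $\norm{(1-t_kt_k^*)\,\xi((y^{Y_k})^{1/2})}\le\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S\subseteq\Irr$ be a non-empty finite set containing the support of $y$, and put $\kappa=\sum_{\rho\in S}d(\rho)^2$. For $Y\in\Irr$, let $T_Y$ be the set of irreducibles contained in $\rho\bar Y$ for some $\rho\in S$. Then $y^Y$ is supported in $T_Y$. If $\pi\subseteq\rho\bar Y$, then $Y\subseteq\bar\pi\rho$. So each $\pi$ lies in only finitely many $T_Y$. Moreover, $d(\pi)\ge d(Y)/d(\rho)$, so $\rho\bar Y$ has at most $d(\rho)^2$ irreducible components. Thus
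\begin{equation}\label{card}|T_Y|\le\kappa.\end{equation}

Let $1_S\in N$ be the characteristic function of $S$. By (\ref{pp}), $y_\rho\le m(y)\ten1_\rho\le1$, so $y\le1_S$. The right translate of $1_S$ by $Y$ is a family of scalars $p_\pi$, which are strictly positive exactly on $T_Y$. Using (\ref{mass}), we get
\[0\le y^Y_\pi\le p_\pi\qquad\text{and}\qquad\sum_\pi d(\pi)^2p_\pi=\kappa.\]
Choose a real polynomial $q$, of degree at most $n$, with $|q(s)-\sqrt s|\le\gamma\kappa^{-1/2}$ on $[0,1]$. This choice does not depend on $Y$. Put $x^Y_\pi=p_\pi^{1/2}q(y^Y_\pi/p_\pi)$ for $\pi\in T_Y$, and $x^Y_\pi=0$ otherwise. Then
\begin{equation}\label{poly}\norm{\xi((y^Y)^{1/2})-\xi(x^Y)}^2\le\sum_\pi d(\pi)^2p_\pi\gamma^2\kappa^{-1}=\gamma^2.\end{equation}

For objects $V$ and $B$, let $M_V[B]$ be the linear span of the operators $s(\zeta\ten1_V)$ with $s\in\cC(BV,V)$ and $\zeta\in\cM(\one,B)$. Clearly $1_V\in M_V[\one]$, and $M_V[B]\subseteq M_V[B']$ if $B$ is a subobject of $B'$. By (\ref{recover}), $M_\rho=M_\rho[\rho\bar\rho]$. By (\ref{inter}), $(\zeta\ten1_{V'})t=(1_B\ten t)(\zeta\ten1_V)$ for $t\in\cC(V,V')$. Moving $\zeta$ to the right with this identity gives
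\[vM_\rho[B]v^*\subseteq M_V[B],\qquad r_Y(M_{VY}[B])\subseteq M_V[B],\qquad M_V[B]\,M_V[B']\subseteq M_V[BB'],\]
where $v\in\cC(\rho,V)$. Set $B_0=\one\oplus L_S$ and $B=B_0^{\ten n}$. The first two inclusions show that $y^Y_\pi\in M_\pi[B_0]$, and the third then shows that $x^Y_\pi\in M_\pi[B]$.

Let $e_Y\in\cC(L_{T_Y},L_{T_Y})$ be the projection onto the sum of the isotypic components whose types occur in $B$. For $x=s(\zeta\ten1_\pi)\in M_\pi[B]$ we have
\[(x\ten1_{\bar\pi})\bar R_\pi=(s\ten1_{\bar\pi})(1_B\ten\bar R_\pi)\zeta,\]
which is the image of $\zeta$ under a morphism in $\cC(B,\pi\bar\pi)$. Therefore $e_Y\xi(x^Y)=\xi(x^Y)$. By (\ref{poly}), $\norm{(1-e_Y)\xi((y^Y)^{1/2})}\le\gamma$.

Finally, an irreducible $\rho$ has multiplicity $n^\rho_{\pi\bar\pi}=n^\pi_{\rho\pi}\le d(\rho)$ in $\pi\bar\pi$. By (\ref{card}), its multiplicity in $L_{T_Y}$ is at most $\kappa d(\rho)$. As $B$ does not depend on $Y$, the ranges of the projections $e_Y$ fall into finitely many isomorphism classes. Choose distinct $Y_1,Y_2,\dots$ for which they are all isomorphic to one object $W$. Put $T_k=T_{Y_k}$, and let $t_k\in\cC(W,L_{T_k})$ be an isometry with $t_kt_k^*=e_{Y_k}$.
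\end{proof}

\begin{thm}\label{main}
Let $\alpha$ be an action of a unitary tensor category $\cC$ on a $C^*$-algebra $A$. Then the following are equivalent:
\begin{enumerate}
\item $\alpha$ has the QAP;
\item $\alpha$ has the amplified QAP;
\item there is an equivariant conditional expectation from $\prod_\pi\cK(E_\pi)^{**}$ onto $A^{**}$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ is Proposition \ref{aqap}.

$(3)\Rightarrow(1)$ Suppose first that $\Irr$ is finite. Let $(e_i)$ be an approximate unit of $A$, and put $a_{i,\pi}=(\sum_\rho d(\rho)^2)^{-1/2}e_i\ten1_\pi$. Then $\xi(a_i)\in\ell^2_\alpha$ and $\xi(a_i)^*\xi(a_i)=e_i^2$. Since $\norm{\eta e_i-e_i\eta}\to0$ for $\eta\in E_X$, formula (\ref{comp}) shows that these vectors witness the QAP.

Assume from now on that $\Irr$ is infinite. Fix $\eps>0$ and a finite set $\cF$ of pairs $(X,\eta)$ with $\eta\in E_X$, normalized so that $\sum_\cF\norm{\eta}^2\le1$. For $\xi$ in the unit ball of any $\cM(\one,L_T)$, put
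\[h(\xi)=\sum_{(X,\eta)\in\cF}\Big(\delta_\eta(\xi)^*\delta_\eta(\xi)+\eta^*\big((1-\xi^*\xi)\ten1_X\big)\eta\Big)\in M^+.\]
We have $\norm{h(\xi)-h(\xi')}\le10\norm{\xi-\xi'}$, and $h(\xi)\in A$ if $\xi\in\ell^2_\alpha$. Both $\norm{\delta_\eta(\xi)}^2$ and $\norm{\langle\xi,\xi\rangle\eta-\eta}^2$ are at most $\norm{h(\xi)}$. So it suffices to find a finitely supported $\xi$ in the unit ball of $\ell^2_\alpha$ with $\norm{h(\xi)}<3\eps$.

Call a finitely supported vector $\xi$ in the unit ball of $\ell^2_\alpha$ \emph{movable} if, for every finite $S\subseteq\Irr$, there is another such vector $\xi'$ which vanishes on $S$ and satisfies $\norm{h(\xi')-h(\xi)}\le\eps$. We claim that for every state $\vphi$ on $A$ there is a movable $\xi$ with $\vphi(h(\xi))<2\eps$.

Regard $\vphi$ as a normal state on $M$. By Theorem \ref{reiter}, there is $y\in\cP$ with
\[\sum_{(X,\eta)\in\cF}\vphi\Big(\eta^*\big((d(X)\Delta_X(y)+1-m(y))\ten1_X\big)\eta\Big)<\eps.\]
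By Lemmas \ref{defect} and \ref{translate}, it follows that
\begin{equation}\label{allY}\vphi\big(h(\xi((y^Y)^{1/2}))\big)<\eps\qquad\text{for every }Y\in\Irr.\end{equation}
Apply Lemma \ref{types} with $\gamma=\eps/10$. The morphisms
\[c_{X,k}=(t_k^*\ten1_X)U_X(1_X\ten t_k)\]
lie in the unit ball of the finite-dimensional space $\cC(XW,WX)$. After passing to a subsequence, we may assume that $\norm{c_{X,k}-c_{X,1}}\le\eps/2$ for all $k$ and all $X$ occurring in $\cF$.

Let $\zeta$ be in the unit ball of $\cM(\one,W)$. Then $(t_k\zeta)^*(t_k\zeta)=\zeta^*\zeta$, and
\[\delta_\eta(t_k\zeta)^*\delta_\eta(t_k\zeta)=(\eta\ten\zeta)^*(\eta\ten\zeta)+(\zeta\ten\eta)^*(\zeta\ten\eta)-2\,\mathrm{Re}\big((\zeta\ten\eta)^*c_{X,k}(\eta\ten\zeta)\big).\]
Only the last term depends on $k$. Consequently,
\begin{equation}\label{move}\norm{h(t_k\zeta)-h(t_1\zeta)}\le\eps\qquad(k\ge1).\end{equation}

Put $\zeta_0=t_1^*\,\xi((y^{Y_1})^{1/2})$. By (\ref{allY}) and Lemma \ref{types}(2), $\vphi(h(t_1\zeta_0))<2\eps$. Kaplansky's density theorem, applied in $\cK(A\oplus E_W)^{**}$, shows that $\zeta_0$ is a $\sigma$-strong$^*$ limit of vectors in the unit ball of $E_W$. On bounded sets, $\zeta\mapsto\vphi(h(t_1\zeta))$ is continuous for this topology. Hence $\vphi(h(t_1\zeta))<2\eps$ for some $\zeta$ in the unit ball of $E_W$. The vectors $t_k\zeta$ belong to $\ell^2_\alpha$ and are supported in $T_k$. By (\ref{move}) and Lemma \ref{types}(1), $t_1\zeta$ is movable. This proves the claim.

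Let $K\subseteq A^+$ be the convex hull of $\{h(\xi):\xi\text{ movable}\}$. Suppose that $K$ does not meet the open ball of radius $2\eps$. By the Hahn--Banach theorem, some hermitian functional of norm one is at least $2\eps$ on $K$. So is its positive part, and normalizing the latter gives a state which contradicts the claim. Thus there are movable vectors $\xi_1,\dots,\xi_n$ and weights $\lambda_j\ge0$ with $\sum_j\lambda_j=1$ and $\norm{\sum_j\lambda_jh(\xi_j)}<2\eps$.

For $S\subseteq\Irr$, let $S^+$ consist of $S$ and of the irreducible components of the objects $X\pi$, where $\pi\in S$ and $X$ occurs in $\cF$. By Frobenius reciprocity, $\{\pi\}^+$ meets a given finite set for only finitely many $\pi$. We can therefore choose $\xi_1',\dots,\xi_n'$ successively in the unit ball of $\ell^2_\alpha$, with finite supports $S_j$, so that $\norm{h(\xi_j')-h(\xi_j)}\le\eps$ and the sets $S_j^+$ are pairwise disjoint.

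The vectors $\xi_j'$ are pairwise orthogonal. For each $(X,\eta)\in\cF$, so are the vectors $\delta_\eta(\xi_j')$, since $\delta_\eta(\xi_j')\in\bigoplus_{\rho\in S_j^+}E_{\rho\bar\rho X}$ by (\ref{half}). Hence $\xi=\sum_j\lambda_j^{1/2}\xi_j'$ lies in the unit ball of $\ell^2_\alpha$, and $h(\xi)=\sum_j\lambda_jh(\xi_j')$ has norm less than $3\eps$.
\end{proof}

\begin{remark}
The functional calculus in this proof takes place in the algebras $Z_X^0$, where the traces needed for the Powers--St\o rmer inequality are available. Once a vector has been brought back to $A$, it is moved only by the partial isometries $t_kt_1^*$, which come from $\cC$. This is why the estimate (\ref{move}) holds in norm and requires no centrality of $\zeta$.
\end{remark}

In \cite[Theorem C]{GKN}, the amplified QAP is shown to pass to ideals, quotients and split extensions. By Theorem \ref{main}, it depends only on the bidual, where every extension splits. A closed ideal $I$ of $A$ is \emph{invariant} if $IE_X=E_XI$ for all $X$. In that case the correspondences $E_XI$ and $E_X/E_XI$ define actions of $\cC$ on $I$ and on $A/I$.

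\begin{cor}
Let $I$ be an invariant ideal of $A$. The action on $A$ has the QAP if and only if the actions on $I$ and on $A/I$ both have it.
\end{cor}

\begin{proof}
Let $p\in Z$ be the projection with $I^{**}=Mp$. Invariance gives $(p\ten1_X)\eta=\eta p$ for $\eta\in E_X$, that is, $p\ten1_X=1_X\ten p$. Cutting by $p$ and $1-p$ therefore decomposes $\cZ$, together with its tensor structure, into the corresponding categories for $I$ and for $A/I$. Condition (3) of Theorem \ref{reiter} holds for a direct sum if and only if it holds for both summands.
\end{proof}

Finally, let $\G$ be a discrete quantum group with co-multiplication $\Gamma$, acting on $A$ by $\beta:A\to M(c_0(\G)\ten A)$. Let $\cC$ be the category of finite-dimensional normal unital $*$-representations $X$ of $\ell^\infty(\G)$, on Hilbert spaces $H_X$, with the tensor product defined by $\Gamma$. It acts on $A$ through the correspondences $E_X=H_X\ten A$, with left action $\beta_X=(X\ten\id)\beta$.

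The normal extensions of the maps $\beta_X$ define an action $\beta^{**}$ of $\G$ on $M=A^{**}$. Following Moakhar \cite[Definition 4.1]{M}, this action is \emph{amenable} if there is a conditional expectation $E:\ell^\infty(\G)\bar\ten M\to\beta^{**}(M)$ with $(\id\ten E)(\Gamma\ten\id)=(\Gamma\ten\id)E$. For $\G$ of Kac type, the amplified QAP is known to imply amenability of $\beta^{**}$ \cite[Proposition 6.20]{GKN}. We can now remove the Kac assumption and prove the converse.

\begin{cor}
Let $\beta$ be an action of a discrete quantum group $\G$ on a $C^*$-algebra $A$. Then the following are equivalent:
\begin{enumerate}
\item the induced action of $\cC$ has the QAP;
\item the induced action of $\cC$ has the amplified QAP;
\item the action $\beta^{**}$ of $\G$ on $A^{**}$ is amenable.
\end{enumerate}
\end{cor}

\begin{proof}
Here $M_X=\mathcal{B}(H_X)\ten M$, so $D=\ell^\infty(\G)\bar\ten M$, and the embedding of $M$ in $D$ is $\beta^{**}$. For $f\in D$ we have $f_{X\pi}=(X\ten\pi\ten\id)(\Gamma\ten\id)(f)$. For a conditional expectation $\Phi:D\to M$ we have $\Phi_X=\id\ten\Phi$. Thus $\Phi$ is equivariant if and only if $(\id\ten\Phi)(\Gamma\ten\id)=\beta^{**}\circ\Phi$. Applying the injective map $\id\ten\beta^{**}$ turns this into the required identity for $E=\beta^{**}\circ\Phi$. The result follows from Theorem \ref{main}.
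\end{proof}

\end{document}
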